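\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cut}[1]{\lVert #1\rVert_{\square}}

\title{A Space-Optimal $1.387$-Approximate Correlation Clustering Algorithm in Dynamic Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correlation clustering asks for a partition of the nodes of a graph that minimizes the number of edges between clusters plus the number of non-edges inside clusters. We determine the space needed to approximate it in one pass over a stream of edge insertions and deletions.

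We give a polynomial-time $(1.3865+\eps)$-approximation that uses $O(\eps^{-2}n\log^2 n)$ bits, including random seeds and post-processing, and fails with probability at most $2^{-n}$. We also prove that every constant approximation needs $\Omega(n\log^2 n)$ bits, regardless of running time.

The best previous polynomial-time ratio in $\widetilde O(n)$ total space was $3+\eps$, with $O(\eps^{-1}n\log^3 n)$ bits [Cambus, Kuhn, Lindy, Pai, Uitto SODA'24]. The offline ratio had been matched only with a sketch of $\Omega(n\log^3 n)$ bits and polynomial post-processing space [Assadi, Khanna, Putterman STOC'25]. Like theirs, our sketch can be combined with any offline algorithm.
\end{abstract}

\section{Introduction}

An instance of \emph{correlation clustering}~\cite{BBC} is a simple graph $G$ on $n$ nodes, whose edges mark the similar pairs and whose non-edges mark the dissimilar ones. A clustering \emph{disagrees} with a pair if it separates the endpoints of an edge or joins the endpoints of a non-edge. Its cost is the number of disagreements, and $\opt(G)$ is the minimum cost.

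We study the problem when $G$ is too large to store and arrives as a \emph{dynamic stream} of edge insertions and deletions. Existing polynomial-time algorithms for this setting either have a much worse ratio than offline algorithms or need far more than $\widetilde O(n)$ space once the stream ends. We show that neither loss is necessary, and we find the space complexity up to a constant factor. All space bounds in this paper are in \emph{bits}.

\begin{theorem*}[Main Theorem, informal version]
One pass over a dynamic stream, polynomial time, and $O(n\log^2 n)$ bits of total space suffice to compute a $1.387$-approximate correlation clustering with probability $1-2^{-n}$. No single-pass algorithm achieves any constant ratio with $o(n\log^2 n)$ bits.
\end{theorem*}

\paragraph{State-of-the-Art in Semi-Streaming.}
With exponential time, a cut sparsifier yields a $(1+\eps)$-approximation~\cite{ACGMW,BCMT}. In polynomial time and one pass, the ratio went from a large constant~\cite{AW} to $5$~\cite{BCMT}, then to $3+\eps$~\cite{CKLPU,CM}, and then to $1.847$~\cite{CLPTYZ}. The algorithms of~\cite{BCMT,CM,CLPTYZ} are for insertion-only streams.

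Two results are closest to ours. Cambus, Kuhn, Lindy, Pai, and Uitto~\cite{CKLPU} obtain the ratio $3+\eps$ in expectation in dynamic streams, with $O(\eps^{-1}n\log^3 n)$ bits. A high-probability guarantee costs them another logarithmic factor. Assadi, Khanna, and Putterman~\cite{AKP} give a linear sketch of size $\widetilde O(n)$ that matches any offline ratio up to $o(1)$. Their post-processing runs the ellipsoid method and the offline algorithm in polynomial space. For this reason, $3+\eps$ has, to our knowledge, remained the best polynomial-time ratio in $\widetilde O(n)$ \emph{total} space. See the discussion by Dong, Jiang, Li, and Peng~\cite{DJLP}, who go below $3$ when given good predictions. Moreover, the sketch of~\cite{AKP} recovers a spectral sparsifier of $G$, and hence a spanning forest. That task alone requires $\Omega(n\log^3 n)$ bits~\cite{NY}, so an optimal algorithm has to avoid such sparsifiers.

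For constant $\eps$, we thus improve on~\cite{CKLPU} in ratio, space, and failure probability, and on~\cite{AKP} in sketch size and post-processing space.

\begin{remark}
The constant $1.3865$ comes from the offline rounding theorem of Garc\'ia-Soriano and Schohn~\cite{GS}, which we use and do not improve. Our running time is a polynomial of large degree, so the algorithm of~\cite{CKLPU} is much faster. We do not claim that our dependence on $\eps$ is optimal.
\end{remark}

\subsection{Related Works on Correlation Clustering}

The problem is APX-hard~\cite{CGW}. The PIVOT algorithm~\cite{ACN} repeatedly forms a cluster from a random unclustered node and its unclustered neighbors, and its expected cost is at most $3\cdot\opt$. The best ratios come from the \emph{cluster LP} of Cao et al.~\cite{CCLLNV}, who round it with ratio $1.485+\eps$. (The ratio $1.437$ in their conference version was later corrected.) This LP can be solved approximately in sublinear time, given query access to the graph~\cite{Csub}. Garc\'ia-Soriano and Schohn~\cite{GS} give an approximate separation oracle for its dual and a rounding with ratio $1.3865$, the best we know of.

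\paragraph{Prior Work and Space Lower Bounds.}
Describing a clustering takes $\Omega(n\log n)$ bits. In insertion-only streams, Chakrabarty and Makarychev~\cite{CM} match this bound with ratio $3+\eps$. Our lower bound shows that deletions force an extra factor of $\log n$. In particular, their space bound cannot be attained in dynamic streams.

\subsection{A High Level Technical Overview}

\paragraph{Sampling disagreements.}
Suppose we knew a clustering $C$ of cost at most $B$. Then $G$ is described by $C$ and the set $D$ of its disagreements, a representation also used for dynamic algorithms in~\cite{Cdyn}. A uniform sample of $O(n/\eps^2)$ pairs of $D$ determines the cost of every clustering up to $\eps B$. We can obtain this sample after the stream by subtracting $C$ from a linear sketch of $G$, in the manner of~\cite{AGM}. Now either $B=O(\opt)$ and the error is small enough, or the sample lets us find a clustering of cost at most $B/2$. Starting from singletons, we therefore need $O(\log n)$ sketches of $O(\eps^{-2}n\log n)$ bits each. Coarse-to-fine decoding of this kind was used for spectral sparsifiers in~\cite{KLMMS}.

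\paragraph{De-sparsifying in small space.}
The rescaled sample is a weighted instance, whereas the good approximation algorithms need an unweighted one. We follow the \emph{de-sparsification} plan of~\cite{AKP}: find an equivalent fractional graph and round it. We cannot afford to write either graph down. Instead, we express the fractional graph as a function of $O(\eps^{-2}\log n)$ cuts, using the iterative argument behind weak regularity and dense model theorems~\cite{FK,RTTV}, and round it with a hash function. The cuts are found by a small-space version of the cut norm approximation of Alon and Naor~\cite{AN}.

\paragraph{Clustering an implicit graph.}
We solve the cluster LP by a deterministic iteration that stores only a dual vector. The primal solution is never stored, and is regenerated whenever the rounding needs it.

\paragraph{The lower bound.}
We superimpose $\Theta(\log n)$ random clusterings with geometrically growing cluster sizes. After the coarser ones are deleted, any good solution reveals $\Omega(n\log n)$ bits about the coarsest one left. This adapts the augmented indexing arguments for sparse recovery and sampling~\cite{DIPW,JST}.

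\subsection{The Semi-Streaming Model}

The node set is $V=[n]$ and the graph is initially empty. Each update inserts an absent edge or deletes a present one. As in~\cite{CKLPU}, the final graph $G$ is fixed in advance, while the updates leading to it may be chosen adaptively. Our upper bounds count all memory used during and after the stream, including every random bit that is read more than once. Our lower bound counts only the memory used during the stream and allows a free random string. We assume that $n$ exceeds a large absolute constant, and $\log$ denotes the binary logarithm.

\subsection*{Organization of the Paper}
Section~\ref{sec:alg} presents the algorithm and its streaming implementation. Section~\ref{sec:analysis} shows that the graph it produces preserves all clustering costs. Section~\ref{sec:lp} clusters that graph in small space, and Section~\ref{sec:lower} proves the lower bound.

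\section{The Iterated-Refinement Correlation Clustering Algorithm}\label{sec:alg}

Let $P=\binom V2$. We identify a graph with its edge set, a clustering with the set of pairs that it joins, and a subset of $P$ with its indicator vector. Thus $\cost_G(C)=|G\sd C|$.

Put $w=\lceil 2\log n\rceil$ and view the pairs as distinct nonzero elements of $\mathbb F_{2^w}$. A \emph{hash function} $h$ is a uniformly random polynomial of degree less than $4n$ over $\mathbb F_{2^w}$, whose values we read as multiples of $2^{-w}$ in $[0,1)$. These values are uniform and $4n$-wise independent, and $h$ occupies $O(n\log n)$ bits.

Let $\eps\in(0,1)$ and $\kappa=192^3$. Let $\eta$ be the largest power of two with $(8\kappa+3)\eta\le\eps/96$, and set
\[
K=256n/\eta^2,\qquad B_j=2^jK,\qquad L=\lceil\log(|P|/K)\rceil .
\]
If $K\ge|P|$, we store $G$ as a bit vector and use $H=G$ below. We may therefore assume $K<|P|$, which gives $1\le L\le w$ and $1/\eta\le n$.

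Algorithm~\ref{alg:main} returns a \emph{surrogate} $H$. By this we mean a simple graph on $V$ with a description of $O(\eps^{-2}n\log n)$ bits, from which adjacency queries are answered deterministically in $\poly(n)$ time and $\poly(\log n)$ work space. The subroutine \textsc{Desparsify} is given in Section~\ref{sec:desparsify}. The final clustering is obtained by clustering $H$.

\begin{algorithm}[ht]
\caption{Iterated-Refinement}\label{alg:main}
\KwIn{Graph $G$}
For $j=0,\dots,L$, draw an independent hash function $h_j$ and let $R_j=\{e\in P: h_j(e)<2^{-j}\}$\;
$C\gets$ the clustering into singletons\;
\For{$j=L,L-1,\dots,1$}{
  $X\gets (G\sd C)\cap R_j$\;
  $H\gets\textsc{Desparsify}(C,X,j)$\;
  $C'\gets$ the cheapest on $H$ of $5n$ independent runs of PIVOT on $H$\;
  \lIf{$\cost_H(C')>B_j/4$}{\Return $H$}
  $C\gets C'$\;
}
$X\gets(G\sd C)\cap R_0$\;
\Return $H=C\sd X$\;
\end{algorithm}

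\begin{theorem}[Main Theorem, formal version]\label{thm:main}
The following hold for single-pass algorithms in dynamic streams.
\begin{enumerate}
\item[(a)] For every fixed $\eps\in(0,1)$, a $(1.3865+\eps)$-approximate clustering can be computed with probability at least $1-2^{-n}$, in polynomial time and $O(\eps^{-2}n\log^2 n)$ bits of total space.
\item[(b)] Let $\mathcal A$ be an offline $\alpha$-approximation algorithm that uses adjacency queries, time $\tau(n)$, and $s(n)$ bits of work space, and fails with probability at most $p$. For every $\eps\in(0,1)$, an $(\alpha+(\alpha+1)\eps)$-approximate clustering can be computed with probability at least $1-p-3^{-n}$. This takes $O(\eps^{-2}n\log^2n)$ bits, plus $s(n)$ bits after the stream. The update time is $\poly(n)$ and the post-processing time is $\tau(n)\poly(n)$.
\item[(c)] For $1\le\alpha\le n^{1/5}$, every algorithm that outputs an $\alpha$-approximate clustering with probability at least $2/3$ uses $\Omega(n\log^2n/\log(2\alpha))$ bits during the stream.
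\end{enumerate}
\end{theorem}

Exhaustive search has $\alpha=1$ and $s(n)=O(n\log n)$. So if time is unrestricted, parts (b) and (c) show that the space complexity is $\Theta(n\log^2n)$ for every constant ratio greater than $1$.

\subsection{Implementation in Dynamic Streams}

Algorithm~\ref{alg:main} sees $G$ only through the sets $X$. These sets will turn out to be small, so we can recover them by standard syndrome decoding of BCH codes.

\begin{lemma}[Berlekamp--Massey decoding~\cite{Massey}]\label{lem:bch}
For $X\subseteq P$, let $\syn(X)=\big(\sum_{e\in X}e^i\big)_{i=1}^{2k}\in\mathbb F_{2^w}^{2k}$. If $|X|\le k$, then $X$ can be recovered from $\syn(X)$ deterministically, in $\poly(k,n)$ time and $O(k\log n)$ bits.
\end{lemma}

We take $k=4K$. Since the field has characteristic two, $\syn(X\sd X')=\syn(X)+\syn(X')$.

\begin{algorithm}[ht]
\caption{Dynamic Semi-Streaming Iterated-Refinement}\label{alg:stream}
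Draw and store $h_0,\dots,h_L$, and set $\Sigma_0,\dots,\Sigma_L$ to zero\;
When $e$ is inserted or deleted, add $\syn(\{e\})$ to $\Sigma_j$ for every $j$ with $e\in R_j$\;
After the stream, run Algorithm~\ref{alg:main} with these hash functions, obtaining $X$ at level $j$ by decoding $\Sigma_j+\syn(C\cap R_j)$\;
\end{algorithm}

If decoding fails, or a subroutine exceeds its stated resource bounds, we return the empty graph.

\begin{lemma}\label{lem:stream}
Algorithm~\ref{alg:stream} uses $O(\eps^{-2}n\log^2n)$ bits, and $\poly(n)$ time per update and after the stream. It agrees with Algorithm~\ref{alg:main} in every execution of the latter in which all sets $X$ have size at most $4K$ and \textsc{Desparsify} meets the resource bounds of Lemma~\ref{lem:desparsify}.
\end{lemma}
\begin{proof}
At the end of the stream $\Sigma_j=\syn(G\cap R_j)$, whatever the updates were. The decoded vector is thus $\syn((G\sd C)\cap R_j)$, and Lemma~\ref{lem:bch} applies.

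Each of the $L+1=O(\log n)$ levels stores $O(K)$ field elements, which gives $O(\eps^{-2}n\log^2n)$ bits. We compute $\syn(C\cap R_j)$ by looping over $P$. Running PIVOT and evaluating $\cost_H$ take $O(n\log n)$ bits and polynomially many adjacency queries. Decoding and \textsc{Desparsify} take $O(\eps^{-2}n\log n)$ bits, which are reused between levels.
\end{proof}

\section{Approximation Analysis of Iterated-Refinement}\label{sec:analysis}

This section proves that the surrogate can replace the input.

\begin{theorem}\label{thm:surrogate}
With probability at least $1-3^{-n}$, Algorithm~\ref{alg:stream} returns a surrogate $H$ such that every clustering $C$ satisfies $|\cost_H(C)-\cost_G(C)|\le\eps\cdot\opt(G)$.
\end{theorem}

We measure errors in a version of the cut norm. The symbol $\circ$ denotes the entrywise product.

\begin{definition}
For $a,b\in\{\pm1\}^V$, the \emph{test} $\phi_{a,b}\in\{-1,0,1\}^P$ is given by $\phi_{a,b}(uv)=(a_ub_v+a_vb_u)/2$. For $x\in\mathbb R^P$, let $\cut x=\max_{a,b}\langle\phi_{a,b},x\rangle$.
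\end{definition}

There are at most $4^n$ tests, and they are closed under negation. Hence $\cut{\cdot}$ is symmetric and satisfies the triangle inequality.

\begin{lemma}\label{lem:cost}
For all graphs $G,H$ and clusterings $C$, we have $|\cost_G(C)-\cost_H(C)|\le3\cut{G-H}$.
\end{lemma}
\begin{proof}
The difference of the costs is $\langle\one,G-H\rangle-2\langle C,G-H\rangle$. The vector $\one$ is a test. Also $C=\E[\phi_{a,a}]$, where $a$ gives an independent uniform sign to each cluster of $C$.
\end{proof}

\subsection{Analyzing the Samples}

We use a tail bound of Bellare and Rompel~\cite[Lemma 2.3]{BR}. If $k\ge4$ is even and $Y$ is a sum of $k$-wise independent random variables in $[0,1]$, then for all $A>0$,
\[
\Pr\big[|Y-\E Y|\ge A\big]\le8\left(\frac{k\,\E Y+k^2}{A^2}\right)^{k/2}.
\]

\begin{lemma}\label{lem:sample}
Fix $\sigma\in\{\pm1\}^P$ and $p\in[0,1]^P$, where the entries of $p$ are multiples of $2^{-w}$. Let $\mu\ge\max\{\|p\|_1,4n\}$, and let $Z=\{e:h(e)<p_e\}$ for a hash function $h$. With probability at least $1-16\cdot4^{-n}$,
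\[
|Z|\le4\mu\qquad\text{and}\qquad\cut{\sigma\circ(Z-p)}\le12\sqrt{n\mu}.
\]
\end{lemma}
\begin{proof}
For $F\subseteq P$, let $\Delta(F)=\sum_{e\in F}(Z_e-p_e)$. Take $k=4n$ and $A=6\sqrt{n\mu}$, so that $(k\mu+k^2)/A^2\le1/4$. Then $|\Delta(F)|\ge A$ has probability at most $8\cdot4^{-2n}$. Apply a union bound to $P$ and to the sets $F_\phi=\{e:\sigma_e\phi_e=1\}$ for all tests $\phi$. If none of these sets deviates by $A$, then $|Z|\le\mu+A\le4\mu$, and $\langle\phi,\sigma\circ(Z-p)\rangle=\Delta(F_\phi)-\Delta(F_{-\phi})\le2A$ for every test.
\end{proof}

\subsection{Finding a Violated Test}

Alon and Naor~\cite{AN} approximate the cut norm by rounding a semidefinite program. We cannot store its solution. We therefore generate the solution one rank-one term at a time, by multiplicative weights (cf.~\cite{AHK}), and keep only a random projection of it.

\begin{lemma}\label{lem:test}
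Suppose we have query access to $x\in[-2^w,2^w]^P$, whose entries are multiples of $2^{-w}$. In $\poly(n)$ time and $O(n\log n)$ bits, we can find a test $\phi$ that satisfies $\langle\phi,x\rangle\ge\cut x/\kappa$ with probability at least $1-4^{-n}$.
\end{lemma}
\begin{proof}
Scale $x$ by $2^w$, and let $M$ be the symmetric integer matrix with these entries and zero diagonal. Put $m=2n$, $A=\left(\begin{smallmatrix}0&M\\M&0\end{smallmatrix}\right)$, and $\gamma=4\cut x$. A sign vector $z=(a,b)$ has $z^\top Az=2a^\top Mb=4\langle\phi_{a,b},x\rangle$. By bilinearity, $|z^\top Az'|\le\gamma$ for all $z,z'\in[-1,1]^m$. Grothendieck's inequality, whose constant is less than $2$ (see~\cite{AN}), then gives
\begin{equation}\label{eq:groth}
\E[Y^\top AY']\le2\gamma\cdot\max_i\sqrt{\E[Y_i^2]}\cdot\max_i\sqrt{\E[(Y'_i)^2]}
\end{equation}
for all random vectors $Y,Y'$. If $\gamma=0$, any test will do, so assume $1\le\gamma\le\poly(n)$. We try all powers of two $\Gamma$ in this range, abandon runs that exceed the step bounds below, and keep the best test found. It suffices to analyze the value with $\gamma/2<\Gamma\le\gamma$.

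\emph{Step 1: one direction.} Given positive integer weights $\omega_i\le\poly(n)$ with sum $W$, we find a vector $v$ with $O(\log n)$-bit entries such that
\begin{equation}\label{eq:dir}
\|v\|_\infty=1\quad\text{and}\quad v^\top Av\ge\frac\gamma4\rho(v),\qquad\text{where }\rho(v)=\frac1W\sum_i\omega_iv_i^2 .
\end{equation}
It is enough to reach $v^\top Qv\ge0$ for $Q=A-\frac{\Gamma}{2W}\mathrm{diag}(\omega)$. An optimal sign vector has $z^\top Qz\ge1/2$, so the top eigenvalue of $Q$ is at least $1/(2m)$. Let $r=\poly(n)$ be an integer upper bound on the spectral norm of $Q$, and let $\beta=1/(4mr^2)$. Start from a standard basis vector. While $v^\top Qv<0$, replace $v$ by $v+\beta Qv$, rescale to $\|v\|_\infty=1$, and truncate the entries to $O(\log n)$ binary places.

Let $\theta$ be the absolute cosine of the angle between $v$ and a fixed top eigenvector. Some basis vector has $\theta\ge m^{-1/2}$, and we try them all. Passing to $v+\beta Qv$ multiplies the component along the eigenvector by at least $1+\beta/(2m)$. Since $v^\top Qv<0$, it multiplies $\|v\|_2$ by at most $\sqrt{1+\beta^2r^2}\le1+\beta/(8m)$. So $\theta$ grows by a factor of at least $1+\beta/(4m)$, and hence by at least $\beta/(4m^{3/2})$. With a large enough constant in the precision, truncation loses at most half of this gain. The loop therefore ends within $8m^{3/2}/\beta$ steps.

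\emph{Step 2: balancing the directions.} Let $s=\lceil2\sqrt{\log m}\rceil$. We maintain loads $\ell_i$ and a vector $Y$, all initially zero. In round $t$, we obtain $v_t$ from Step~1 with $\omega_i=2^{\lfloor\ell_i\rfloor}$, and write $\rho_t=\rho(v_t)$. We add $v_{t,i}^2$ to each $\ell_i$, and add $\pm v_t$ to $Y$ with a fresh uniform sign. We stop once some load reaches $s^2/2$. All loads stay below $s^2$, so the weights are polynomially bounded and there are at most $ms^2$ rounds. Only $\ell$, $Y$, and the current direction are stored.

Since $2^u\le1+u$ on $[0,1]$ and $\omega_i\le2^{\ell_i}\le2\omega_i$, round $t$ multiplies $\sum_i2^{\ell_i}$ by at most $1+2\rho_t$. Thus $2^{s^2/2}\le m\exp(2\sum_t\rho_t)$. As $m\le2^{s^2/4}$, we get $\sum_t\rho_t\ge s^2/12$. The vectors $v_t$ do not depend on the signs, so by~\eqref{eq:dir},
\[
\E[Y^\top AY]=\sum_tv_t^\top Av_t\ge\frac{\gamma s^2}{48},\qquad\E[Y_i^2]\le s^2,\qquad\E[Y_i^4]\le3s^4 .
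\]

\emph{Step 3: rounding.} Obtain $\bar Y$ by clipping each entry of $Y$ to $[-192s,192s]$. Then $|Y_i-\bar Y_i|\le Y_i^2/(4\cdot192s)$, so $\E[(Y_i-\bar Y_i)^2]\le(s/384)^2$. By~\eqref{eq:groth},
\[
\E[Y^\top AY-\bar Y^\top A\bar Y]=\E[(Y-\bar Y)^\top A(Y+\bar Y)]\le2\gamma\cdot\frac s{384}\cdot2s=\frac{\gamma s^2}{96}.
\]
Hence $z=\bar Y/(192s)\in[-1,1]^m$ has $\E[z^\top Az]\ge2\gamma/\kappa$. Since $z^\top Az\le\gamma$ always, $z^\top Az\ge\gamma/\kappa$ holds with probability at least $1/\kappa$. Write $z=(a,b)$, replace $a$ by the sign vector of $Mb$, and then replace $b$ by the sign vector of $Ma$. Neither change decreases $z^\top Az$. Repeating the procedure $O(n)$ times gives the claimed probability.
\end{proof}

\subsection{Analyzing the De-Sparsification}\label{sec:desparsify}

Fix a clustering $C$ and a level $j$, and let $B=B_j$, $D=G\sd C$, and $\sigma=\one-2C$. Note that $C\sd Z=C+\sigma\circ Z$ for every $Z\subseteq P$. Algorithm~\ref{alg:desp} looks for a vector $x\in[0,1]^P$ that no test distinguishes from the rescaled sample of $D$.

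Let $\psi(t)=\ln(1+\mathrm e^t)$, so that $\psi'(t)=\mathrm e^t/(1+\mathrm e^t)$. For $\lambda\in\mathbb R^P$, let $x(\lambda)_e\in[0,1]$ be a multiple of $2^{-w}$ within $2^{-w}$ of $\psi'(\lambda_e)$, computed by a fixed deterministic rule. Then $\|x(\lambda)-\psi'(\lambda)\|_1\le1$.

\begin{algorithm}[ht]
\caption{$\textsc{Desparsify}(C,X,j)$}\label{alg:desp}
$y\gets2^jX$ and $\lambda\gets-w\cdot\one$; throughout, $x$ stands for $x(\lambda)$\;
\While{true}{
  \eIf{$\|x\|_1>4B$}{$g\gets-\one$\;}{
    find a test $\phi$ by applying Lemma~\ref{lem:test} to $\sigma\circ(y-x)$\;
    \lIf{$\langle\phi,\sigma\circ(y-x)\rangle\le8\eta B$}{exit the loop}
    $g\gets\sigma\circ\phi$\;
  }
  $\lambda\gets\lambda+\eta g$\;
}
Draw a fresh hash function $h$ and let $Z=\{e:h(e)<x_e\}$\;
\Return $H=C\sd Z$\;
\end{algorithm}

The vectors $\lambda$, $x$, and $Z$ are not stored. We store the list of updates, each as a flag and at most two sign vectors, and recompute an entry whenever it is queried.

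\begin{lemma}\label{lem:desparsify}
Suppose that $|D|\le B$, $|X|\le4K$, and $\cut{\sigma\circ(2^jX-D)}\le\eta B$. Then Algorithm~\ref{alg:desp} runs in $\poly(n)$ time and $O(\eps^{-2}n\log n)$ bits, and returns a surrogate $H$. With probability at least $1-\poly(n)4^{-n}$, we have $\cut{G-H}\le\eps B/96$.
\end{lemma}
\begin{proof}
Consider the potential $\Phi(\lambda)=\sum_e\big(\psi(\lambda_e)-D_e\lambda_e\big)$. It is nonnegative because $\psi(t)\ge\max\{0,t\}$. Initially it is at most $|P|\mathrm e^{-w}+wB\le(w+1)B$.

We have $\psi''\le\psi'$ and $\psi'(t+u)\le\mathrm e^{|u|}\psi'(t)$. Taylor's theorem thus gives $\psi(t+u)\le\psi(t)+(u+u^2)\psi'(t)$ for $|u|\le1/2$. Replacing $\psi'(\lambda)$ by $x$, we obtain
\[
\Phi(\lambda+\eta g)-\Phi(\lambda)\le-\eta\langle g,D-x\rangle+\eta^2\|x\|_1+2\eta .
\]
We bound the right-hand side in both branches, using $\eta\le1/4$ and $\eta B\ge1$.
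\begin{itemize}
\item If $\|x\|_1>4B$, then $\langle g,D-x\rangle=\|x\|_1-|D|\ge\frac34\|x\|_1$. The change is at most $-\eta\|x\|_1/2+2\eta\le-\eta^2B$.
\item Otherwise, $\langle g,D-x\rangle=\langle\phi,\sigma\circ(y-x)\rangle-\langle\phi,\sigma\circ(y-D)\rangle\ge7\eta B$. The change is at most $-7\eta^2B+4\eta^2B+2\eta\le-\eta^2B$.
\end{itemize}
So there are at most $(w+1)/\eta^2$ updates, each taking at most $2n+1$ bits. Together with $C$ and $h$, they describe $H$ in $O(\eps^{-2}n\log n)$ bits. An adjacency query scans the list and evaluates $\psi'$ and $h$ once. This proves the resource bounds.

Suppose that all calls to Lemma~\ref{lem:test} succeed. On exit we then have $\|x\|_1\le4B$ and $\cut{\sigma\circ(y-x)}\le8\kappa\eta B$. Lemma~\ref{lem:sample} with $p=x$ and $\mu=4B$ gives $\cut{\sigma\circ(x-Z)}\le24\sqrt{nB}\le2\eta B$, except with probability $16\cdot4^{-n}$. Finally,
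\[
G-H=\sigma\circ(D-y)+\sigma\circ(y-x)+\sigma\circ(x-Z),
\]
so $\cut{G-H}\le(8\kappa+3)\eta B\le\eps B/96$.
\end{proof}

\subsection{Analyzing the Levels}

\begin{proof}[Proof of Theorem~\ref{thm:surrogate}]
We analyze Algorithm~\ref{alg:main} and maintain the invariant that $\cost_G(C)\le B_j$ on entering level $j$. It holds for $j=L$ because $B_L\ge|P|$.

Consider a level $j\ge1$ and condition on all randomness of the earlier levels. This fixes $C$ and $D$, and leaves $h_j$ uniformly random. Lemma~\ref{lem:sample} with $p=2^{-j}D$ and $\mu=K$ gives
\[
|X|\le4K\qquad\text{and}\qquad\cut{\sigma\circ(2^jX-D)}\le12\cdot2^j\sqrt{nK}\le\eta B_j .
\]
By Lemmas~\ref{lem:desparsify} and~\ref{lem:cost}, the costs of any clustering on $G$ and on $H$ then differ by at most $\eps B_j/32$. By Markov's inequality, $\cost_H(C')\le4\cdot\opt(H)$ except with probability $(3/4)^{5n}\le4^{-n}$. Assume that all of these events occur.

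If the algorithm continues, then $\cost_G(C')\le B_j/4+B_j/32\le B_{j-1}$, and the invariant is preserved. If it returns $H$, then $\opt(H)>B_j/16$, so $\opt(G)\ge B_j/32$. The error $\eps B_j/32$ is then at most $\eps\cdot\opt(G)$, as required.

If the algorithm reaches level $0$, then $R_0=P$. Hence $X=G\sd C$ has size at most $K$, and $H=G$.

The total failure probability is $\poly(n)4^{-n}\le3^{-n}$. When no failure occurs, Lemma~\ref{lem:stream} shows that Algorithm~\ref{alg:stream} returns the same graph.
\end{proof}

\section{Clustering the Surrogate in Small Space}\label{sec:lp}

It remains to supply an offline algorithm with small work space.

\begin{theorem}\label{thm:offline}
Fix $\eps\in(0,1)$. Given adjacency queries to a graph $H$, a $(1.3865+\eps)$-approximate clustering of $H$ can be computed with probability at least $1-4^{-n}$, in polynomial time and $O(n\log n)$ bits.
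\end{theorem}

In this section, degrees and closed neighborhoods $N[u]$ refer to $H$, and $e(S)$ counts the edges inside $S\subseteq V$. Let $c(S)$ be the number of non-edges inside $S$ plus half the number of edges leaving $S$, that is,
\[
c(S)=\binom{|S|}2-2e(S)+\frac12\sum_{v\in S}\deg(v).
\]
The cost of a clustering is the sum of $c(S)$ over its clusters. The cluster LP~\cite{CCLLNV} minimizes the \emph{value} $\sum_Sc(S)z_S$ subject to $z\ge0$ and $\sum_{S\ni v}z_S=1$ for all $v$.

Let $t=\lceil44/\eps^2\rceil$. We assume $n\ge t^5$, since smaller instances can be solved by exhaustive search.

\subsection{Finding a Cheap Cluster}

The next lemma is a small-space counterpart of the separation oracle of~\cite{GS}. Their proof also splits into cases according to $c(S)/|S|^2$ and linearizes around a neighborhood when this ratio is small. In place of their localization and weak regularity, we use block-by-block sampling in the style of~\cite{GGR}. We write $q(S)=\sum_{v\in S}q_v$.

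\begin{lemma}\label{lem:oracle}
Let $q\in\mathbb R^V$ have polynomially bounded entries that are multiples of $n^{-4}$. In time $n^{O(t^5)}$ and $O(n\log n)$ bits, we can deterministically find a possibly empty set $T$ such that
\[
c(T)-q(T)\le(1+\eps)c(S)-q(S)\qquad\text{for all }S\subseteq V .
\]
\end{lemma}
\begin{proof}
Let $b_v=\deg(v)/2-q_v$ and $f(T)=c(T)-q(T)=\binom{|T|}2-2e(T)+\sum_{v\in T}b_v$. We enumerate three families of candidates and keep a candidate minimizing $f$. Fix $S$ and let $k=|S|$. We show that some candidate $T$ has $f(T)\le f(S)+\eps c(S)$.

\emph{Case 1: $k\le t$.} The first family consists of all sets of size at most $t$, so it contains $S$.

\emph{Case 2: $k>t$ and $c(S)\le\eps k^2/4$.} For each node $u$ and each $0\le r\le n$, the second family contains $N[u]\sd F$, where $F$ consists of the $r$ nodes $v$ with the smallest values of $\delta_v=f(N[u]\sd\{v\})-f(N[u])$.

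As a polynomial in the membership indicators, $f$ is quadratic with coefficients $\pm1$ on the pairs. So for any set $F'$ of size $r$, the value $f(N[u]\sd F')$ is within $\binom r2$ of $f(N[u])+\sum_{v\in F'}\delta_v$. Since $\sum_{u\in S}|N[u]\sd S|=2c(S)$, some $u\in S$ has $r:=|N[u]\sd S|\le2c(S)/k$. The candidate $T$ for this $u$ and $r$ satisfies $f(T)\le f(S)+r^2\le f(S)+\eps c(S)$.

\emph{Case 3: $k>t$ and $c(S)>\eps k^2/4$.} Obtain $H'$ from $H$ by deleting all edges at nodes of degree greater than $tk$. Let $e'$ count the edges of $H'$, and define $f'$ by replacing $e$ with $e'$ in $f$, keeping the same $b_v$. Then $f\le f'$. The degrees in $S$ sum to at most $2c(S)+k^2$. So $S$ has at most $(2c(S)+k^2)/(tk)$ nodes of degree greater than $tk$, each lying on fewer than $k$ edges inside $S$. Hence
\begin{equation}\label{eq:trim}
f'(S)\le f(S)+(4c(S)+2k^2)/t .
\end{equation}

Split $V$ into consecutive intervals $V_1,\dots,V_t$ with $k_i:=|S\cap V_i|\le2k/t$. Starting from $S_0=S$, we replace the part of $S$ in one interval at a time. In step $i$, let $W=S_{i-1}\setminus V_i$, which has size $k-k_i>0$. Let $d(v)$ be the number of $H'$-neighbors of $v$ in $W$. For $U\subseteq V_i$ of size $k_i$,
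\[
f'(W\cup U)=\sum_{v\in U}\big(b_v-2d(v)\big)-2e'(U)+\text{a term independent of }U .
\]
Sample $m=2t^4$ nodes of $W$ uniformly with replacement. Let $\hat d(v)$ be $|W|/m$ times the number of samples adjacent to $v$ in $H'$. This estimate is unbiased with variance at most $k\,d(v)/m$, and $\sum_vd(v)\le tk^2$. So some sample satisfies $\|\hat d-d\|_2^2\le tk^3/m$. Fix such a sample. By Cauchy--Schwarz, $\sum_{v\in U}|\hat d(v)-d(v)|\le k^2/t^2$ whenever $|U|=k_i$. Let $U_i$ consist of the $k_i$ nodes of $V_i$ with the smallest values of $b_v-2\hat d(v)$, and put $S_i=W\cup U_i$. Then
\[
f'(S_i)-f'(S_{i-1})\le4k^2/t^2+2e'(S\cap V_i)\le8k^2/t^2 .
\]
Summing over $i$ and using~\eqref{eq:trim}, we get $f(S_t)\le f(S)+(4c(S)+10k^2)/t\le f(S)+\eps c(S)$.

With ties broken by node index, the set $S_t=U_1\cup\dots\cup U_t$ can be computed from $k$, the interval endpoints, the numbers $k_i$, and the $t$ samples. These are $O(t^5)$ integers between $0$ and $n$. The third family is obtained by enumerating all choices of them. At any time we store one such description and a constant number of vectors indexed by $V$.
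\end{proof}

\subsection{Solving and Rounding the Cluster LP}

\begin{lemma}\label{lem:lp}
There is a deterministic polynomial-time procedure with $O(n\log n)$ bits of work space that prints a list of weighted sets. The list forms a feasible solution of the cluster LP of value at most $(1+\eps)\opt(H)+2/n$, and its weights have a common denominator of size $\poly(n)$.
\end{lemma}
\begin{proof}
Let $\beta=n^{-4}$, $J=2n^{12}$, and $q_1=0$. For $i=1,\dots,J$, let $T_i$ be the set that Lemma~\ref{lem:oracle} returns for the vector $q_i$, and put
\[
g_i=\one-n\one_{T_i},\qquad q_{i+1}=q_i+\beta g_i .
\]
Pad an optimal clustering with empty sets until it has $n$ parts. Summing the guarantee of Lemma~\ref{lem:oracle} over these parts gives $n\,c(T_i)+\langle q_i,g_i\rangle\le(1+\eps)\opt(H)$. Also, $\|q_{i+1}\|_2^2\le\|q_i\|_2^2+2\beta\langle q_i,g_i\rangle+\beta^2n^3$. Summing over $i$ yields
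\begin{equation}\label{eq:regret}
\frac{\|q_{J+1}\|_2^2}{2\beta J}+\frac nJ\sum_ic(T_i)\le(1+\eps)\opt(H)+\frac1{2n}\le n^2 .
\end{equation}
Give each $T_i$ weight $n/J$, and let $\chi_v$ be the total weight of the sets containing $v$. Then $q_{J+1}=\beta J(\one-\chi)$, so~\eqref{eq:regret} implies $\|\one-\chi\|_2\le n^{-3}$. After all weights are divided by $1+n^{-3}$, every node is covered with weight between $1-2n^{-3}$ and $1$. We fill the deficits with singletons. As $c(\{v\})\le n/2$, this adds at most $1/n$ to the value. Each nonempty set is printed when it is found, and only $i$ and $q_i$ are kept between iterations.
\end{proof}

Given a feasible solution $z$, let $y_{uv}=\sum_{S\ni u,v}z_S$. Both of the following procedures create clusters until the set $W$ of unclustered nodes is empty.
\begin{itemize}
\item \emph{Cluster rounding.} Among the sets meeting $W$, sample $S$ with probability proportional to $z_S$. Create the cluster $S\cap W$.
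\item \emph{Pivot rounding.} Pick $u\in W$ uniformly and sample $S\ni u$ with probability $z_S$. Every other $v\in W$ independently joins the cluster of $u$ with probability $\pi_{a,a'}(y_{uv})$, where the bits $a$ and $a'$ indicate whether $uv\in H$ and whether $v\in S$.
\end{itemize}

\begin{lemma}[Garc\'ia-Soriano and Schohn {\cite[Theorem 1.3 and Section 3.2]{GS}}]\label{lem:gs}
There are four fixed, explicit, piecewise polynomial functions $\pi_{a,a'}$ such that, for every $H$ and every feasible $z$, the cheaper of the two clusterings has expected cost at most $1.3865$ times the value of $z$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
If $\opt(H)=0$, one run of PIVOT finds a clustering of cost zero. Otherwise, the solution $z$ of Lemma~\ref{lem:lp} has value at most $(1+2\eps)\opt(H)$. The procedure that prints $z$ is deterministic, so we can scan the same list repeatedly by rerunning it.

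One scan computes the total weight of the sets meeting $W$, or all values $y_{uv}$ for a given pivot $u$. A second scan samples $S$ by comparing prefix sums of weights with a random threshold. Each rounding therefore takes $O(n)$ scans and $O(n\log n)$ bits.

By Lemma~\ref{lem:gs} and Markov's inequality, the cheaper clustering costs at most $1.3865(1+\eps)(1+2\eps)\opt(H)$ with probability at least $\eps/2$. There are $O(n^2)$ random choices. Making each of them with $O(\log n)$ bits of precision changes this probability by at most $1/(2n)\le\eps/4$. We repeat $O(n/\eps)$ times and keep the cheapest clustering. Rescaling $\eps$ by a constant completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Run Algorithm~\ref{alg:stream}, and then run $\mathcal A$ on $H$. If $H$ satisfies Theorem~\ref{thm:surrogate} and $\mathcal A$ succeeds, its output $C$ has
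\[
\cost_G(C)\le\alpha\cdot\opt(H)+\eps\cdot\opt(G)\le\big(\alpha(1+\eps)+\eps\big)\opt(G).
\]
The resource bounds follow from Lemma~\ref{lem:stream} and the definition of a surrogate. This proves (b). For (a), take $\mathcal A$ from Theorem~\ref{thm:offline} and rescale $\eps$. The failure probability is at most $3^{-n}+4^{-n}\le2^{-n}$.
\end{proof}

\section{A Matching Space Lower Bound}\label{sec:lower}

We now prove Theorem~\ref{thm:main}(c). We may assume that $n$ is a power of two, by leaving fewer than half of the nodes isolated: removing those nodes from a clustering does not increase its cost. After this reduction, $\alpha\le(2n)^{1/5}$. We first show that a random clustering is hard to guess, even roughly.

\begin{lemma}\label{lem:guess}
Let $2\le d\le n^{1/4}$ be a power of two. Let $X$ be a uniformly random clustering with clusters of size $d$, so that it joins $m=n(d-1)/2$ pairs. For every fixed $C\subseteq P$,
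\[
\Pr\big[|C\sd X|\le m/2\big]\le p_0:=(33/\sqrt n)^{n/8}.
\]
\end{lemma}
\begin{proof}
The event requires $|C|\le3m/2$ and $|C\cap X|\ge m/2$. Since $X$ has maximum degree $d-1$, a greedy choice then finds a matching of size $r=n/8$ in $C\cap X$. The set $C$ contains at most $(\mathrm e|C|/r)^r\le(6\mathrm ed)^r$ matchings of this size.

Fix one of them. Generate $X$ by a random bijection from the nodes to $n$ slots grouped into blocks of size $d$, and reveal the slots of the matched nodes pair by pair. The second node of a pair lands in the block of the first with conditional probability at most $(d-1)/(n-2r)\le2d/n$. By a union bound, the event has probability at most $(12\mathrm ed^2/n)^r\le p_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $b$ be the power of two in $[72\alpha,144\alpha)$, and let $\ell=\lfloor\log n/(4\log b)\rfloor$. For large $n$ we have $\ell\ge1$, and so $\ell=\Omega(\log n/\log(2\alpha))$. Let $X_1,\dots,X_\ell$ be independent, where $X_i$ is a uniformly random clustering with clusters of size $b^i\le n^{1/4}$. Put $m_i=|X_i|$.

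\emph{The streams.} First insert every pair of $X_1\cup\dots\cup X_\ell$ once, in lexicographic order. Let $M$ be the resulting memory state, and let $R$ be the random string of the algorithm. For each $i$, consider the continuation that deletes every pair of $\bigcup_{j>i}X_j$ once, again in lexicographic order. This is a valid stream. Let $G_i$ be its final graph and $C_i$ the output of the algorithm. Then $C_i$ is a function of $M$, $R$, and $X_{>i}=(X_{i+1},\dots,X_\ell)$.

\emph{The output is close to $X_i$.} A pair of $G_i\sd X_i$ lies in some $X_j$ with $j<i$, or in $X_i\cap X_j$ for some $j>i$. Since $m_j\le m_{j+1}/b$, there are at most $2m_i/b$ pairs of the first kind. The expected number of pairs of the second kind is at most $m_i\sum_{j\le\ell}b^j/n\le m_i/b$. By Markov's inequality, $|G_i\sd X_i|\le18m_i/b$ with probability at least $5/6$. Moreover, $\opt(G_i)\le|G_i\sd X_i|$. So with probability at least $2/3-1/6=1/2$,
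\[
|C_i\sd X_i|\le|C_i\sd G_i|+|G_i\sd X_i|\le(\alpha+1)\frac{18m_i}b\le\frac{m_i}2 .
\]

\emph{Counting information.} The event $|C_i\sd X_i|\le m_i/2$ has probability at least $1/2$ under the joint distribution of $(X_i,C_i)$. By Lemma~\ref{lem:guess}, it has probability at most $p_0$ under the product of the marginals. The data processing inequality for relative entropy gives
\[
I(X_i;C_i)\ge\tfrac12\log(1/p_0)-1=\Omega(n\log n).
\]
Since $X_i$ is independent of $(X_{>i},R)$, we also have $I(X_i;C_i)\le I(X_i;M\mid X_{>i},R)$. By the chain rule, the entropy of $M$ is at least
\[
I(X_1,\dots,X_\ell;M\mid R)=\sum_{i=1}^\ell I(X_i;M\mid X_{>i},R)=\Omega\!\left(\frac{n\log^2n}{\log(2\alpha)}\right).
\]
The memory must have at least this many bits.
\end{proof}

\begin{remark}
By Markov's inequality, an $\alpha$-approximation in expectation is a $3\alpha$-approximation with probability at least $2/3$. The bound $\Omega(n\log^2n)$ therefore also applies to constant ratios that hold only in expectation, such as that of~\cite{CKLPU}.
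\end{remark}

\end{document}
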